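# Propagation of Chaos for Reflecting Diffusions with Measurable Interaction Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the Neumann problem for the granular media equation from reflecting Brownian particles whose pair potential is only measurable. The potential is assumed to be dominated by a function with integrable gradient, and its attractive part to lie below the Keller–Segel threshold. No continuity, positive definiteness or bound on the force is required. We first prove a relative entropy estimate with an explicit rate, which is $1/N$ for bounded, logarithmic and three-dimensional Coulomb singularities. We then solve the limiting Neumann problem and the associated distribution dependent reflecting SDE, and prove propagation of chaos on path space. An example shows that chaos may fail when the dominating function has only a fractional derivative.

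## 1 Introduction

A distribution dependent reflecting SDE (DDRSDE) is meant to describe a typical particle of a large system confined to a domain. Wang [23] developed a well-posedness theory for such equations with singular coefficients and linked them to nonlinear Neumann problems. Its application to the granular media equation asks for a bounded interaction force. We study the question underlying this model: for which interactions is it the limit of the particle system?

With reflection, convergence was proved by Sznitman [22] for Lipschitz forces; see [2, 16] for extensions. Certain bounded discontinuous forces are treated in [9], and a regularized Newtonian force in convex domains in [11].

More is known without boundary. Subcritical $L^p$ forces are covered by [15], and forces which lie in $W^{-1,\infty}$ together with their divergence by [17]. Combining [17] with Serfaty's modulated energy [21], Bresch, Jabin and Wang [4, 5] treated Riesz type repulsion, and logarithmic attraction up to the critical constant with an error $N^{-\theta}$. These two papers are the closest to ours. Sharper rates for log and Riesz gases are given in [8, 10]. In all these works the force is subject to bounds or structural conditions. For instance, the potentials in [4, 5] have two derivatives off the origin, and either obey $|\nabla W(z)|\le C/|z|$ or satisfy conditions on their Fourier transform.

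We show that at positive temperature it is enough to control the *size of the potential*. To our knowledge this is new even for bounded potentials, and has no counterpart in the case without boundary. Below we state the assumptions, introduce the equations, and summarize the results with an example.

### 1.1 Assumptions on the domain and the potentials

Let $H^{1,p}$ be the first order Sobolev space, with norm $\|\cdot\|_{1,p}$. For a kernel $k$ and a measure or density $\mu$ on $D$, write $k\mu(x):=\int_Dk(x,y)\mu(dy)$ and $\langle\mu,g\rangle:=\int_Dg\,d\mu$. Throughout we assume:

**(D)** $D\subset\mathbb R^d$ is a bounded open set with Lipschitz boundary, not necessarily connected. The function $V:D\to\mathbb R$ is bounded and measurable, and $W:D\times D\to\mathbb R$ is symmetric and measurable.

The conditions on the interaction are the following.

**(W1)** $|W(x,y)|\le\bar W(x-y)$ for some $0\le\bar W\in H^{1,1}(\mathbb R^d)$.

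**(W2)** $\sup_x\int_De^{-\lambda_0W(x,y)}dy<\infty$ for some $\lambda_0>\frac12$.

With $c_d:=|\mathbb S^{d-1}|^{-1}$, let
$$\omega:=c_d|\cdot|^{1-d}*|\nabla\bar W|,\qquad \varepsilon_N:=\frac1N+\int_{|z|\le{\rm diam}D}\min\Big\{\frac{\omega(z)^2}N,\ \omega(z)\Big\}dz.\tag{1.1}$$
Then $\omega$ is locally integrable and $\bar W\le\omega$ a.e. After changes on null sets, $|W(x,y)|\le\bar W(x-y)\le\omega(x-y)$ everywhere. We also write $\omega$ for the kernel $\omega(x-y)$.

**Remark 1.1.** (1) Let $W(x,y)=W_0(x-y)$ with $W_0$ even. Then (W1) holds if $W_0$ is locally bounded, if $|W_0(z)|\le C|z|^{-s}$ with $0<s<d-1$, or if $\nabla W_0\in L^1_{loc}$.

(2) Condition (W2) holds if $W_0(z)\ge\beta\log|z|-C$ with $0\le\beta<2d$. For $W_0=\beta\log|\cdot|$ with $\beta\ge2d$, the Gibbs weight $G$ below is not integrable.

(3) Since $\omega$ lies in weak $L^{d/(d-1)}$, we always have $\varepsilon_N\le CN^{-1/(d-1)}$ for $d\ge3$, and $\varepsilon_N\le CN^{-1}\log N$ for $d=2$. For bounded $W$ we may take $\varepsilon_N\le C/N$. If $|W(x,y)|\le C|x-y|^{-s}$ with $0<s<d-1$, we may take $\omega\le C|\cdot|^{-s}$. Then $\varepsilon_N$ is at most of order $N^{-1}$, $N^{-1}\log N$ or $N^{1-d/s}$, according as $s<d/2$, $s=d/2$ or $s>d/2$.

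### 1.2 DDRSDE, nonlinear Neumann problem and particle system

Let $\mathbf n$ be the inward unit normal, $B$ a Brownian motion and $l$ the boundary local time. Consider the DDRSDE
$$dX_t=-\nabla(V+W\rho_t)(X_t)dt+\sqrt2\,dB_t+\mathbf n(X_t)dl_t,\qquad\mathscr L_{X_t}=\rho_t(x)dx,\tag{1.2}$$
and the corresponding Neumann problem
$$\partial_t\rho_t={\rm div}(\rho_t\nabla\phi_t),\qquad\nabla_{\mathbf n}\phi_t|_{\partial D}=0,\qquad\phi_t:=\log\rho_t+V+W\rho_t.\tag{1.3}$$

**Definition 1.1.** A curve of probability densities $\rho_t=\rho_0+\int_0^t\dot\rho_sds$, $t\in[0,T]$, is a *regular solution* of (1.3) if the following conditions hold.

1. $M^{-1}\le\rho\le M$ for some constant $M$, and $\phi_t$ is Lipschitz for a.e. $t$.
2. $u_t:=\nabla\phi_t$ and $\psi_t:=\dot\rho_t/\rho_t$ satisfy $\int_0^T(\|u_t\|_\infty^2+\|\psi_t\|_\infty)dt<\infty$.
3. For a.e. $t$,
$$\int_D(u_t\cdot\nabla\zeta+\psi_t\zeta)\rho_t\,dx=0\quad\text{for all Lipschitz }\zeta.\tag{1.4}$$

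The particle system is formally
$$dX^i_t=-\nabla V(X^i_t)dt-\frac1{N-1}\sum_{j\ne i}\nabla_1W(X^i_t,X^j_t)dt+\sqrt2\,dB^i_t+\mathbf n(X^i_t)dl^i_t,\quad 1\le i\le N.\tag{1.5}$$
As usual for rough potentials, we define it by the Dirichlet form
$$\mathscr E(F,F):=\int_{D^N}|\nabla F|^2G\,dx,\qquad G:=\exp\Big[-\sum_iV(x_i)-\frac1{N-1}\sum_{i<j}W(x_i,x_j)\Big],$$
closed from the Lipschitz functions in $L^2(G\,dx)$. For smooth data this gives the solution of (1.5).

Let us check that the definition makes sense under (W1) and (W2). By Jensen's inequality,
$$G^q\le\frac{e^{qN\|V\|_\infty}}N\sum_i\prod_{j\ne i}\exp\Big[\frac{qN}{2(N-1)}W^-(x_i,x_j)\Big].$$
Hence there exist $q>1$ and $N_0$ such that
$$\int G^q\,dx\le C^N,\qquad N\ge N_0.\tag{1.6}$$
It follows that $G\log G$ and $W^-(x_1,x_2)G$ are integrable, and therefore so is $W^+(x_1,x_2)G$.

By (W1), $|\log G|$ is dominated by a function in $H^{1,1}_{loc}$, so it is locally bounded on almost every line parallel to a coordinate axis. If $F_n\to0$ and $\partial_jF_n\to g$ in $L^2(G\,dx)$, a subsequence thus converges in $L^2_{loc}$ on almost every such line, and $g=0$. So the form is closable.

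Its closure $(\mathscr E,\mathscr D(\mathscr E))$ is a regular, strongly local and conservative Dirichlet form on $\bar D^N$. Let $(X^1,\dots,X^N)$ be the associated diffusion [12] and $P^N_t$ its semigroup. If the initial density is $f_0$, the density at time $t$ is
$$f_t=h_tG,\qquad h_t:=P^N_t(f_0/G).$$

### 1.3 Summary of main results

Theorem 2.1 is the main result. Under (W1) and (W2), for any regular solution and for $f_0=\rho_0^{\otimes N}$, it gives the relative entropy bound
$$\sup_{t\le T}\frac1N{\rm Ent}(f_t|\rho_t^{\otimes N})\le C\varepsilon_N.$$
Theorem 3.1 constructs the regular solution in a $C^3$ domain and proves the well-posedness of (1.2), both up to a life time $T^*>0$. Theorem 4.1 gives propagation of chaos on path space. Theorem 4.2 shows that $H^{1,1}$ in (W1) cannot be replaced by a fractional Sobolev space of lower order, or by $L^q$ with $q<\infty$.

For unbounded $W$ we do not claim that $T^*=\infty$. The exact Riesz potentials with $d-1\le s<d$, treated on the torus in [4, 8], are not covered by (W1).

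**Example 1.1 (Granular media equation with a rough potential).** Let $\partial D\in C^3$, let $V$ and $\rho_0$ be Lipschitz with $\inf\rho_0>0$, and let $W(x,y)=W_0(x-y)$ with $W_0$ even. Start the particles independently with density $\rho_0$.

(a) If $W_0$ is any bounded measurable function, then (1.2) and (1.3) are globally well-posed, and for every $T>0$,
$$\sup_{N\ge N_0}\sup_{t\le T}{\rm Ent}(f_t|\rho_t^{\otimes N})<\infty.$$

(b) The same bound holds for $T<T^*$ if $d=3$ and $W_0(z)=a(z)/|z|$ with $a\ge0$ bounded and measurable. It also holds for $T<T^*$ if $d\ge2$ and $W_0-\beta\log|\cdot|$ is bounded for some $\beta<2d$.

(c) If $W_0$ is bounded below and $\nabla W_0\in L^1_{loc}$, chaos propagates on $[0,T^*)$ with the rate in Remark 1.1(3).

## 2 Entropy estimate for the particle system

Call a symmetric probability density $f$ on $D^N$ *admissible* if $f\log f$ and $W(x_1,x_2)f$ are integrable. Let $\mathbb E$ be the expectation under $f$. For a density $\rho$ with $M^{-1}\le\rho\le M$, set
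$$\mathcal H:=\frac1N{\rm Ent}(f|\rho^{\otimes N}),\qquad\mathcal U:=\frac12\mathbb E\big[W(x_1,x_2)-2W\rho(x_1)+\langle\rho,W\rho\rangle\big].$$
The sum $\mathcal H+\mathcal U$ is the modulated free energy of [4, 5].

We first describe the difficulty. In [4, 5], the time derivative of this sum is bounded in terms of the commutator
$$\iint_{x\ne y}(u(x)-u(y))\cdot\nabla W_0(x-y)\,(\mu_N-\rho)^{\otimes2}(dx,dy),$$
where $\mu_N$ is the empirical measure. This has no meaning for measurable $W_0$.

Instead we keep the Fisher information and freeze all particles but one. The remaining particle sees the mean field potential plus an error $\Xi$. Where $\Xi$ is bounded, the resulting terms involve $e^\Xi-1$ and not $\nabla\Xi$. The region where $\Xi$ may be large is treated as a set of holes. Condition (W1) ensures that most line segments avoid the holes, so that functions can be extended across them.

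### 2.1 Main result

**Theorem 2.1 (Entropy estimate).** *Assume (W1) and (W2), and let $\rho$ be a regular solution on $[0,T]$. Then there exist $C,N_0>0$ such that for any $N\ge N_0$ and any admissible $f_0$, each $f_t$ is admissible, and the quantities $\mathcal H_t,\mathcal U_t$ for $(f_t,\rho_t)$ satisfy*
$$\sup_{t\le T}\big(\mathcal H_t+|\mathcal U_t|\big)\le C\big(\mathcal H_0+|\mathcal U_0|+\varepsilon_N\big).\tag{2.1}$$
*Consequently, if $f_0=\rho_0^{\otimes N}$, the $k$-particle marginals satisfy*
$$\frac12\|f_t^{(k)}-\rho_t^{\otimes k}\|_{1}^2\le{\rm Ent}(f^{(k)}_t|\rho_t^{\otimes k})\le Ck\,\varepsilon_N,\qquad 1\le k\le N,\ t\le T.\tag{2.2}$$

To prove it, we construct the extension, establish two lemmas on exchangeable laws, and conclude by Gronwall's inequality. In this section (W1) and (W2) are in force, and constants do not depend on $N$ or $f$. In the lemmas they depend on $\rho$ only through $M$. We write
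$$\mu_n:=\frac1n\sum_{j\le n}\delta_{x_j},\qquad\tau(s):=(-1)\vee(s\wedge1).$$

### 2.2 Extension across the holes

The next lemma is a Whitney type construction. It is in the spirit of Lipschitz truncation [1] and of the approximation of functions with a small jump set [6].

**Lemma 2.2.** *Let $L\ge1$, $0\le U\in H^{1,1}(\mathbb R^d)$, and $\kappa\ge|\nabla U|$ with $\|\kappa\|_1\le L$. Put*
$$\Omega:=c_d|\cdot|^{1-d}*\kappa,\qquad O:=\{x\in D:\Omega(x)>L\}.$$
*There exists $C=C(D,L)$ such that every Lipschitz function $r$ on $D$ agrees on $D\setminus O$ with a Lipschitz function $\tilde r$ satisfying*
$$\int_O|\tilde r|\le C\int_{O\cap\{U\le C\}}|r|,\qquad\int_O|\nabla\tilde r|\le C\int_{O\cap\{U\le C\}}|\nabla r|.\tag{2.3}$$

*Proof.* (a) *Preliminaries.* We have $U\le\Omega$ a.e., and $O$ is open because $\Omega$ is lower semicontinuous. Considering the cases $|z-v|\ge2s$ and $|z-v|<2s$, we see that $\int_{B(z,s)}|y-v|^{1-d}dy\le Cs^d|z-v|^{1-d}$. This integral is also at most $Cs$. Thus
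$$\int_{B(z,s)}\Omega\le C\min\{s^d\Omega(z),\ sL\}.\tag{2.4}$$

By (D), there exist $\delta_0,c>0$ and $K\ge1$ such that the following hold for $x\in D$ and $\delta\le\delta_0$.

- $|D\cap B(x,\delta/2)|\ge c\delta^d$.
- There is a ball $B'\subset B(x,K\delta)$ of radius $\delta$ such that the segment $[y,z]$ lies in $D$ whenever $y\in D\cap B(x,\delta)$ and $z\in B'$.

Near the boundary, $B'$ is obtained by shifting $B(x,\delta)$ upwards in a Lipschitz chart.

Let $F:=D\setminus O$. For $x\in O$ set
$$\delta(x):=\delta_0\wedge\frac{{\rm dist}(x,F)}{2K},\qquad B_x:=D\cap B(x,\delta(x)),\qquad B_x^*:=D\cap B(x,K\delta(x)).$$
Then $B^*_x\subset O$, and $|\delta(y)-\delta(x)|\le\delta(x)/2$ for $y\in B_x^*$. By Fubini's theorem,
$$\int_O\delta(x)^{-d}\Big(\int_{B^*_x}g\Big)dx\le C\int_Og,\qquad g\ge0.\tag{2.5}$$

Moreover, $\int_{B_x}\Omega\le CL\delta(x)^d$. If $\delta(x)=\delta_0$, this follows from the second bound in (2.4). Otherwise use the first bound at a point $z\in F$ with $|z-x|<3K\delta(x)$. So for some $L_1=L_1(D,L)$, the set $E:=\{y\in D:\Omega(y)\le L_1\}$ satisfies
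$$|E\cap B(x,\delta(x)/2)|\ge\tfrac c2\,\delta(x)^d,\qquad x\in O.$$

(b) *The extension.* Let $\tilde r:=r$ on $F$. On $O$ let
$$\tilde r(x):=\frac{\int_E(\delta(x)-|x-y|)^+r(y)\,dy}{\int_E(\delta(x)-|x-y|)^+dy}.$$
Write $\delta=\delta(x)$. The denominator is at least $c\delta^{d+1}/4$, and the weight is $2$-Lipschitz in $x$. Hence $\tilde r$ is locally Lipschitz on $O$, and a.e.
$$|\tilde r(x)|\le\frac C{\delta^d}\int_{E\cap B_x}|r|,\qquad|\nabla\tilde r(x)|\le\frac C{\delta^{2d+1}}\iint_{(E\cap B_x)^2}|r(y)-r(y')|\,dy\,dy'.\tag{2.6}$$
In particular, $\nabla\tilde r$ is bounded on $O$. Since also $|\tilde r-r|\le{\rm Lip}(r)\,{\rm dist}(\cdot,F)$, the function $\tilde r$ is uniformly Lipschitz on segments in $D$, and so Lipschitz on $D$. The first inequality in (2.3) follows from (2.5) and (2.6).

(c) *The gradient.* Fix $x\in O$ and take $B'$ as in (a) for $\delta=\delta(x)$. By polar coordinates around $y\in B_x$,
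$$\frac1{|B'|}\int_{B'}\Big(\int_{[y,z]}g\,ds\Big)dz\le C\,Ig(y),\qquad Ig(y):=\int_{B^*_x}|y-v|^{1-d}g(v)\,dv,\quad g\ge0.\tag{2.7}$$
For a.e. $(y,z)$ we have $U\le U(y)+\int_{[y,z]}|\nabla U|ds$ a.e. on $[y,z]$. For a.e. $y\in E\cap B_x$, (2.7) shows that the average of the right side over $z\in B'$ is at most $CL_1$. So there exists $L_2=L_2(D,L)$ such that
$$Z_y:=\{z\in B':U\le L_2\text{ a.e. on }[y,z]\}$$
has measure at least $\frac34|B'|$.

Put $g:=|\nabla r|1_{\{U\le L_2\}}$. For a.e. $y,y'\in E\cap B_x$ and a.e. $z\in Z_y\cap Z_{y'}$,
$$|r(y)-r(y')|\le\int_{[y,z]}g\,ds+\int_{[y',z]}g\,ds.$$
Since $|Z_y\cap Z_{y'}|\ge\frac12|B'|$, averaging in $z$ and using (2.7) gives $|r(y)-r(y')|\le C(Ig(y)+Ig(y'))$. As $\int_{B_x}Ig\le C\delta\int_{B^*_x}g$, (2.6) yields $|\nabla\tilde r(x)|\le C\delta^{-d}\int_{B_x^*}g$. We conclude by (2.5). ∎

The following consequence takes the place of the commutator estimate.

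**Lemma 2.3.** *Let $\rho,\phi,u,\psi$ be as in Definition 1.1, at a time when $\phi$ is Lipschitz, $\psi$ is bounded and (1.4) holds. Let $f=hG$ be a probability density with $h\in\mathscr D(\mathscr E)$ and $\inf h>0$. Put*
$$Z:=\nabla_{x_N}\log h-u(x_N),\qquad\Xi:=W(\mu_{N-1}-\rho),\qquad\Xi':=\omega(\mu_{N-1}-\rho).$$
*Then, with $u,\psi,\Xi,\Xi'$ evaluated at $x_N$,*
$$-\mathbb E[Z\cdot u+\psi]\le\mathbb E[\psi\,\tau(\Xi)]+\frac12\mathbb E|Z|^2+C\big(\|u\|_\infty^2+\|\psi\|_\infty\big)\mathbb E\big[\tau(\Xi)^2+\tau(\Xi')^2\big].$$

*Proof.* Fix $x_1,\dots,x_{N-1}$. We apply Lemma 2.2 with
$$U=\bar W*\mu_{N-1},\qquad\kappa=|\nabla\bar W|*\mu_{N-1},\qquad L=1+\|\nabla\bar W\|_1+M\int_{|z|\le{\rm diam}D}\omega.$$
Then $\Omega=\omega\mu_{N-1}$ on $D$. Thus $\Xi'>1$ on $O$, $|\Xi|\le2L$ on $F=D\setminus O$, and $\Xi\le U+L$ on $D$.

As a function of $x_N$, we have $G=c_*e^{-\phi}\rho\,e^{-\Xi}$, where $c_*>0$ depends only on the frozen variables. First let $h$ be any Lipschitz function, and put $r:=c_*he^{-\phi}$. Then
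$$r\rho=e^\Xi hG,\qquad\rho\nabla r=e^\Xi(\nabla_{x_N}h-hu)G.$$
Testing (1.4) with $\tilde r$ and using (2.3), we obtain
$$\Big|\int_F(u\cdot\nabla r+\psi r)\rho\Big|=\Big|\int_O(u\cdot\nabla\tilde r+\psi\tilde r)\rho\Big|\le C\int_{O\cap\{U\le C\}}\big(\|u\|_\infty|\nabla r|+\|\psi\|_\infty|r|\big).$$
On $\{U\le C\}$ the function $e^\Xi$ is bounded. Integrating over the frozen variables gives
$$\Big|\int1_Fe^\Xi\big[u\cdot(\nabla_{x_N}h-hu)+\psi h\big]G\Big|\le C\int1_O\big[\|u\|_\infty|\nabla_{x_N}h-hu|+\|\psi\|_\infty|h|\big]G.$$
Both sides are continuous in the norm of $\mathscr D(\mathscr E)$, so the inequality holds for the given $h$. With $Q:=Z\cdot u+\psi$, it reads
$$|\mathbb E[1_Fe^\Xi Q]|\le C\,\mathbb E\big[1_O(\|u\|_\infty|Z|+\|\psi\|_\infty)\big].$$
Therefore,
$$-\mathbb EQ\le\mathbb E\big[1_F(e^\Xi-1)Q\big]+C\,\mathbb E\big[1_O(\|u\|_\infty|Z|+\|\psi\|_\infty)\big].$$
On $F$ we have $|e^\Xi-1|\le C|\tau(\Xi)|$ and $|e^\Xi-1-\tau(\Xi)|\le C\tau(\Xi)^2$. Also $1_O\le\tau(\Xi')^2$. Young's inequality finishes the proof. ∎

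### 2.3 Estimates for exchangeable laws

Let $f$ be admissible and $N\ge4$. In place of large deviation estimates we use the chain rule for entropy, a tool also central to [18]. Let $\nu_n$ be the conditional density of $x_{n+1}$ given $x_1,\dots,x_n$, and set
$$\bar\nu_n:=\frac1n\sum_{j=0}^{n-1}\nu_j,\qquad H(\nu):={\rm Ent}(\nu|\rho),\qquad\Theta(s):=\frac{s^2}{1+|s|}.$$
The function $\Theta$ is convex, with $\Theta(s)\le s^2\wedge|s|$ and $\Theta(as)\le a^2\Theta(s)$ for $a\ge1$. Moreover,
$$\tau(s)^2\le2\Theta(s),\qquad|s-\tau(s)|\le\Theta(s),\qquad|gs|\le g^2+2\Theta(s)\ \text{ for }|g|\le1.\tag{2.8}$$

Since $s\log s-s+1\ge c\,\Theta(s-1)$, we have
$$\int\Theta(\nu-\rho)\le CH(\nu),\qquad\int\Theta\big(k(\nu-\rho)\big)\le C_kH(\nu).\tag{2.9}$$
The second bound follows from the first by Jensen's inequality, with $C_k$ depending on $k$ only through a bound for $\sup_x\int|k|dy+\sup_y\int|k|dx$.

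**Lemma 2.4.** *Fix $\theta\in(0,\frac14]$, and let $|k(x,y)|\le\omega(x-y)$.*

1. *$\mathbb EH(\nu_n)\le\frac N{N-n}\mathcal H$ for $n<N$, and $\mathbb EH(\bar\nu_n)\le\frac1n{\rm Ent}(f^{(n)}|\rho^{\otimes n})\le\mathcal H$ for $n\le N$.*
2. *If $|\zeta|\le1$, then $\mathbb E\langle\mu_n-\bar\nu_n,\zeta\rangle^2\le1/n$ and $\mathbb E\langle\mu_N-\rho,\zeta\rangle^2\le4\mathcal H+2/N$.*
3. *For $\theta N\le n\le N$,*
$$\mathbb E\int\Theta\big(k(\mu_n-\bar\nu_n)\big)\le C\varepsilon_N,\qquad\mathbb E\int\Theta\big(k(\mu_n-\rho)\big)\le C(\mathcal H+\varepsilon_N).$$
4. *If $S:=k(\mu_{N-1}-\rho)$ and $|\zeta|\le1$, then*
$$\mathbb E\,\tau(S(x_N))^2+\Big|\mathbb E\big[\zeta(x_N)\tau(S(x_N))\big]-\mathbb E\int\zeta S\rho\Big|\le C(\mathcal H+\varepsilon_N).$$

*Proof.* (1) The numbers $\mathbb EH(\nu_j)$, $0\le j<N$, are nonnegative. They are nondecreasing in $j$ by symmetry and convexity. By the chain rule, the first $n$ of them add up to ${\rm Ent}(f^{(n)}|\rho^{\otimes n})$. Together with the convexity of $H$, this gives both claims.

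(2) The quantity $n\langle\mu_n-\bar\nu_n,\zeta\rangle$ is a sum of $n$ martingale differences of variance at most $1$. The second claim then follows from (1) and Pinsker's inequality.

(3) Split $k=k'+k''$ with $k':=k1_{\{|k|\le N\}}$. By the martingale property and (1.1),
$$\mathbb E\int|k'(\mu_n-\bar\nu_n)|^2\le\frac1n\sup_y\int k'(x,y)^2dx\le\frac{\varepsilon_N}\theta,$$
$$\mathbb E\int|k''(\mu_n-\bar\nu_n)|\le2\sup_y\int|k''(x,y)|dx\le2\varepsilon_N.$$
This proves the first bound. The second follows from it, (2.9) and (1).

(4) We first prove the estimate for $S_n:=k(\mu_n-\rho)$ with $N/4\le n\le N/2$. Let $g$ be either $\tau(S_n)^2$ or $\zeta\tau(S_n)$. By symmetry, $\mathbb Eg(x_N)=\mathbb E\int g\nu_n$. By (2.8), (2.9), (1) and (3),
$$\mathbb E\int|g(\nu_n-\rho)|\le C\,\mathbb E\Big[\int\Theta(S_n)+H(\nu_n)\Big]\le C(\mathcal H+\varepsilon_N).$$
By (2.8) and (3), the same bound holds for $\mathbb E\int(\tau(S_n)^2+|S_n-\tau(S_n)|)\rho$. This proves the estimate for $S_n$.

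Now divide $\{1,\dots,N-1\}$ into two blocks with sizes in $[N/4,N/2]$. Then $S=aS'+(1-a)S''$ with $a\in(0,1)$, and by symmetry the estimate holds for $S'$ and $S''$. It passes to $S$, because $\tau(S)^2\le\tau(S')^2+\tau(S'')^2$ and
$$|\tau(S)-a\tau(S')-(1-a)\tau(S'')|\le2\big(\tau(S')^2+\tau(S'')^2\big).$$
The last inequality holds since its left side vanishes when $|S'|\vee|S''|\le1$. ∎

### 2.4 Lower bound on the modulated energy

Since $W$ need not be positive definite, $\mathcal H+\mathcal U$ may be negative. In [5] this is repaired by treating a smooth long range part of the potential separately. Here finitely many observables play that role.

**Lemma 2.5.** *There exist $c_0\in(0,1)$, constants $A,N_0>0$, and Lipschitz functions $e_1,\dots,e_m:D\to[0,1]$ such that for $N\ge N_0$ and admissible $f$,*
$$-\mathcal U\le(1-c_0)\mathcal H+A(\mathcal M+\varepsilon_N),\qquad\mathcal M:=\sum_{i=1}^m\mathbb E\langle\mu_N-\rho,e_i\rangle^2.$$

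*Proof.* Choose $\frac12<\lambda<\lambda_1<\lambda_0$ and $\theta\in(0,\frac14)$ such that
$$\beta:=\frac1{2\lambda(1-2\theta)}<1.$$
For large $N$, take an integer $n\in[\theta N+1,2\theta N]$. Put $\nu:=\nu_n$ and $S:=W(\mu_n-\rho)$. By symmetry,
$$2\mathcal U=\mathbb E\int S(\nu-\rho).$$

Let $R>M$ be large. Below, $o(1)$ tends to $0$ as $R\to\infty$, uniformly in $N$ and $f$. For any density $\eta$, the formula $H(\eta)=\int(\eta\log\frac\eta\rho-\eta+\rho)$ gives
$$\int_{\{\eta\le R\}}(\eta-\rho)^2\le2RH(\eta),\qquad\log R\int_{\{\eta>R\}}\eta\le\int_{\{\eta>R\}}\eta\log\eta\le(1+o(1))H(\eta).\tag{2.10}$$

(a) By (2.8) with $g=(\nu-\rho)/R$ and $s=RS$,
$$\int_{\{\nu\le R\}}|S(\nu-\rho)|\le\frac2RH(\nu)+2R^2\int\Theta(S).$$
On $\{\nu>R\}$ we have $-S(\nu-\rho)\le(Y+C)\nu$, where $Y:=W^-\mu_n$. Let $\Lambda:=\lambda^{-1}\log R$. Distinguishing whether or not $\lambda Y\le\log\nu$, we find on this set
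$$Y\nu\le\lambda^{-1}\nu\log\nu+Ye^{\lambda Y}1_{\{Y>\Lambda\}}\le\lambda^{-1}\nu\log\nu+o(1)\,e^{\lambda_1Y}1_{\{Y>\Lambda\}}.$$
By (2.10) and Lemma 2.4(1),
$$-\mathcal U\le(\beta+o(1))\mathcal H+o(1)J+R^2\,\mathbb E\int\Theta(S),\qquad J:=\mathbb E\int e^{\lambda_1Y}1_{\{Y>\Lambda\}}.\tag{2.11}$$

(b) We claim that $J\le C(\mathcal H+\varepsilon_N)$ for all large $R$, with $C$ independent of $R$. Let $k_1:=e^{\lambda_1W^-}$. By Jensen's inequality and symmetry,
$$J\le\mathbb E\int k_1(x,x_n)1_{\{Y(x)>\Lambda\}}dx.$$
By (W2), the region where $W^-(x,x_n)>n$ contributes at most $Ce^{-(\lambda_0-\lambda_1)n}\le C/N$.

In the remaining region, $Y\le1+W^-\mu_{n-1}$. So if $\Lambda\ge2+\|W^-\rho\|_\infty$, the condition $Y(x)>\Lambda$ forces $x$ into
$$\Sigma:=\{x:W^-(\mu_{n-1}-\rho)(x)>1\}.$$
This set does not depend on $x_n$. Conditioning on $x_1,\dots,x_{n-1}$ and using $|s|\le1+\Theta(s)$, we get
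$$J\le\frac CN+\mathbb E\int_\Sigma k_1\nu_{n-1}\le\frac CN+C\,\mathbb E|\Sigma|+\mathbb E\int\Theta\big(k_1(\nu_{n-1}-\rho)\big).$$
Since $|\Sigma|\le2\int\Theta(W^-(\mu_{n-1}-\rho))$, the claim follows from (2.9) and Lemma 2.4(1),(3).

We may therefore fix $R$ so that (2.11) becomes
$$-\mathcal U\le\frac{1+\beta}2\mathcal H+C\varepsilon_N+R^2\,\mathbb E\int\Theta(S).\tag{2.12}$$

(c) The operator $W$ is compact on $L^2(D)$. Indeed, its truncations are Hilbert–Schmidt, and they converge in norm by (W1) and Schur's test.

Let $e_1,\dots,e_m$ be a Lipschitz partition of unity on $D$, and put $Pg:=\sum_ie_i\langle g,e_i\rangle/\langle1,e_i\rangle$. Then $P$ is self-adjoint and contractive on $L^1$ and $L^2$. As the diameters of the supports tend to $0$, $P\to I$ strongly in $L^2$, and so $\|W(I-P)\|_{2\to2}\to0$.

For a density $\eta$ and a large $R'$, split $g:=\eta-\rho$ into its parts $g'$ on $\{\eta\le R'\}$ and $g''$ on $\{\eta>R'\}$. From (2.10) and
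$$Wg=W(I-P)g''+W(I-P)g'+WPg$$
we obtain
$$\int\Theta(Wg)\le C\Big(\frac1{\log R'}+R'\|W(I-P)\|_{2\to2}^2\Big)H(\eta)+C_P\sum_i\langle g,e_i\rangle^2.$$
Choosing first $R'$ and then the partition, we make the coefficient of $H(\eta)$ arbitrarily small.

Apply this to $\eta=\bar\nu_n$. By symmetry, $\mathbb E\langle\mu_n-\rho,e_i\rangle^2$ and $\mathbb E\langle\mu_N-\rho,e_i\rangle^2$ differ by at most $C/N$. So Lemma 2.4(1)–(3) shows that for any $\epsilon>0$ and a suitable partition,
$$\mathbb E\int\Theta(S)\le\epsilon\mathcal H+C_\epsilon(\mathcal M+\varepsilon_N).$$
Substituting this into (2.12) with $\epsilon=(1-\beta)/(4R^2)$ completes the proof. ∎

### 2.5 Entropy estimate: proof of Theorem 2.1

Since $f_t=h_tG$, the definitions of $G$ and $\phi$ give
$$\mathcal K_t:=\mathcal H_t+\mathcal U_t=\frac1N\int(h_t\log h_t)G-\mathbb E\phi_t(x_N)+\frac12\langle\rho_t,W\rho_t\rangle.\tag{2.13}$$

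(a) Assume first that $h_0$ lies between two positive constants. Then so does $h_t$, and $f_t$ is admissible. The map $t\mapsto h_t\in L^2(G\,dx)$ is continuous, and for $t>0$ it is $C^1$ with values in the domain of the generator. Also $\dot\phi=\psi+W\dot\rho$.

Thus $\mathcal K$ is continuous on $[0,T]$ and locally absolutely continuous on $(0,T]$. With the notation of Lemma 2.3, symmetry gives, for a.e. $t$,
$$\begin{aligned}\mathcal K'&=-\mathbb E|Z+u|^2+\mathbb E[(Z+u)\cdot u]-\mathbb E[\psi+W\dot\rho]+\langle\rho,W\dot\rho\rangle\\&=-\mathbb E|Z|^2-\mathbb E[Z\cdot u+\psi]-\mathbb E\int\psi\,\Xi\,\rho.\end{aligned}$$
Apply Lemma 2.3, and then Lemma 2.4(4) with $k=W$ and $k=\omega$. The two first order terms $\mathbb E[\psi\tau(\Xi)]$ and $-\mathbb E\int\psi\Xi\rho$ cancel up to the error in that lemma. Writing $a_t:=1+\|u_t\|_\infty^2+\|\psi_t\|_\infty$, we obtain
$$\mathcal K'\le-\frac12\mathbb E|Z|^2+Ca_t(\mathcal H+\varepsilon_N).\tag{2.14}$$

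Next, let $A$ and $e_i$ be as in Lemma 2.5, and put $m_i:=\langle\mu_N-\rho_t,e_i\rangle$. By symmetry and (1.4),
$$\frac d{dt}\mathbb Em_i^2=-2\mathbb E\big[m_i\nabla e_i(x_N)\cdot Z\big]-2\mathbb E\big[m_i\langle\mu_N-\rho_t,u_t\cdot\nabla e_i\rangle\big].$$
By Young's inequality and Lemma 2.4(2),
$$A\mathcal M'\le\frac12\mathbb E|Z|^2+Ca_t(\mathcal H+\varepsilon_N).\tag{2.15}$$

By Lemma 2.5,
$$\mathcal L:=\mathcal K+A\mathcal M+(A+1)\varepsilon_N\ge c_0(\mathcal H+\varepsilon_N).$$
So (2.14) and (2.15) give $\mathcal L'\le Ca_t\mathcal L$. Gronwall's inequality yields
$$\max\{\mathcal H_t,\mathcal K_t\}\le C\mathcal L_0,\qquad t\le T,\tag{2.16}$$
with $C$ independent of the bounds on $h_0$.

(b) For a general admissible $f_0$, apply (a) to the normalizations of $(h_0\wedge j)\vee j^{-1}$ and let $j\to\infty$. By (2.13) and dominated convergence, the values of $\mathcal L_0$ converge. The densities at time $t$ converge to $f_t$ in $L^1$.

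By Fatou's lemma, $\int f_t\log f_t$ and $\int(h_t\log h_t)G$ are finite. The first bound and (W2) make $W^-(x_1,x_2)f_t$ integrable, and the second then does the same for $W^+$. Hence $f_t$ is admissible, and (2.16) holds by lower semicontinuity.

Finally, Lemma 2.4(2) gives $\mathcal M\le C(\mathcal H+\varepsilon_N)$. Thus $\mathcal L_0\le C(\mathcal H_0+|\mathcal U_0|+\varepsilon_N)$, and by Lemma 2.5,
$$-C(\mathcal H_t+\varepsilon_N)\le\mathcal U_t\le\mathcal K_t.$$
This proves (2.1). For $f_0=\rho_0^{\otimes N}$ we have $\mathcal H_0=\mathcal U_0=0$, so (2.2) follows from Lemma 2.4(1) and Pinsker's inequality. ∎

## 3 Well-posedness for the Neumann problem and the DDRSDE

Although $\nabla W$ is only a distribution, $\nabla(W\rho)$ is a function when $\rho$ has a derivative. This effect is used in [7] for equations on $\mathbb R^d$. In a domain we must also handle a boundary term, and obtain the bounds required in Definition 1.1.

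### 3.1 Conditions and main result

**(A)** $\partial D\in C^3$ and $\sup_x\int|W(x,y)|dy<\infty$. For some $p\in(2d+1,\infty)$, $V\in H^{1,p}(D)$ and $W$ is a compact operator on $H^{1,p}(D)$.

**Remark 3.1.** Let $W(x,y)=W_0(x-y)$. The conditions on $W$ in (A) hold if either (W1) holds or $W_0\in L^p_{loc}$. Indeed, with $\sigma$ the surface measure on $\partial D$,
$$\nabla(Wg)=W_0*(1_D\nabla g)+W_0*(g\,\mathbf n\,\sigma).\tag{3.1}$$
Convolution with an integrable function is compact on $L^p(D)$, and $H^{1,p}(D)$ embeds compactly in $C(\bar D)$. So it suffices that $|W_0|*\sigma\in L^p(D)$. Under (W1) this function is bounded, by the trace theorem for $H^{1,1}$. For $W_0\in L^p_{loc}$ use Minkowski's inequality.

Let $Q_T:=(0,T)\times D$ and $\mathbb X_T:=L^\infty(Q_T)\cap L^p(0,T;H^{1,p}(D))$. Write
$$\xi:=V+W\rho,\qquad j(\rho):=\nabla\rho+\rho\nabla\xi.$$
We call $\rho\in\mathbb X_T$ a *weak solution* of (1.3) if
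$$\langle\rho_t-\rho_0,\zeta\rangle=-\int_0^t\int_Dj(\rho_s)\cdot\nabla\zeta\,dx\,ds,\qquad\zeta\in H^{1,2}(D),\ t\le T.$$

**Theorem 3.1 (Well-posedness).** *Assume (A), and let $\rho_0\in H^{1,p}(D)$ be a probability density with $\inf\rho_0>0$. Then there exists $T^*\in(0,\infty]$ such that the following assertions hold.*

1. *For any $T<T^*$, (1.3) has a unique weak solution in $\mathbb X_T$, and it is a regular solution.*
2. *For any $T<T^*$, (1.2) with initial density $\rho_0$ is strongly and weakly well-posed among processes whose densities belong to $\mathbb X_T$.*
3. *If $T^*<\infty$, then $\sup_{t<T^*}\|\rho_t\|_\infty=\infty$. If $V$ is Lipschitz and $W(x,y)=W_0(x-y)$ with $W_0$ bounded, then $T^*=\infty$.*

We use three known facts, on bounded time intervals.

**(F1)** The kernel of the Neumann heat semigroup $P_t$ satisfies $|\nabla_xp_t(x,y)|\le Ct^{-(d+1)/2}e^{-|x-y|^2/(Ct)}$; see [13, Chapter VI]. With Morrey's embedding, this gives
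$$\|\nabla P_tg\|_\infty\le Ct^{-\frac12-\frac d{2q}}\|g\|_q\quad(1\le q\le\infty),\qquad\|\nabla P_tg\|_\infty\le Ct^{-\frac d{2p}}\|g\|_{1,p}.$$

**(F2)** For $F\in L^p(Q_T)$, the no-flux problem $\partial_tv={\rm div}(\nabla v+F)$, $v_0=0$, has a unique weak solution $v=\mathcal SF$ in $L^p(0,T;H^{1,p})$. With $\gamma:=\frac12-\frac{d+2}{2p}>0$,
$$[v]_T:=\|v\|_{L^p(0,T;H^{1,p})}+\sup_{t\le T}t^{-\gamma}\|v_t\|_\infty\le C\|F\|_{L^p(Q_T)}.$$
The bound on the first term is maximal regularity [14]. The bound on the second follows from (F1) and Hölder's inequality.

**(F3)** For $b\in L^p(Q_T)$, the equation $dX_t=b_t(X_t)dt+\sqrt2\,dB_t+\mathbf n(X_t)dl_t$ is strongly and weakly well-posed. Its solution satisfies Krylov's estimate $\mathbb E\int_0^T|g_t(X_t)|dt\le C\|g\|_{L^p(Q_T)}$. See [23, Theorem 2.2, Remark 2.2(2) and Section 2.2].

### 3.2 Well-posedness: proof of Theorem 3.1

(a) *Local existence and uniqueness.* As $W$ is compact on the reflexive space $H^{1,p}$, for any $\epsilon>0$,
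$$\|Wg\|_{1,p}\le\epsilon\|g\|_{1,p}+C_\epsilon\|g\|_1.\tag{3.2}$$
A function $\rho=\rho_0+v\in\mathbb X_T$ is a weak solution exactly when
$$v=\Gamma(v):=\mathcal S(\nabla\rho_0+\rho\nabla\xi).$$

Put $\alpha_T:=T^{1/p}(1+\|\rho_0\|_{1,p})$ and suppose $\alpha_T\le1$. For $[v]_T,[v']_T\le1$, (F2) and (3.2) give
$$[\Gamma(0)]_T\le C\alpha_T,\qquad[\Gamma(v)-\Gamma(v')]_T\le C\big(\epsilon+(1+C_\epsilon)T^\gamma\big)[v-v']_T,$$
where $C$ depends on $\rho_0$ only through a bound for $\|\rho_0\|_\infty$. So there is $c>0$, with the same dependence, such that $\Gamma$ is a $\frac12$-contraction of the unit ball whenever
$$\alpha_T\le c.\tag{3.3}$$
Decreasing $c$, we may assume that the fixed point satisfies $[v]_T\le C\alpha_T\le\frac12$.

By (F2), any weak solution has $[v]_t\to0$ as $t\to0$. It therefore agrees with the fixed point for a short time.

(b) *Time regularity.* We use Angenent's rescaling of time [3]. From now on constants may depend on $\rho_0$. For $\lambda\in[\frac12,1]$, the function $v^\lambda_t:=v_{\lambda t}$ lies in the unit ball and satisfies
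$$v^\lambda=\Gamma(v^\lambda)+(\lambda-1)\,\mathcal S\big(j(\rho_0+v^\lambda)\big).$$
Hence $[v^\lambda-v]_T\le C(1-\lambda)T^{1/p}$ for all $T$ satisfying (3.3). Dividing by $1-\lambda$ and letting $\lambda\to1$, we obtain
$$\|\dot\rho_t\|_\infty\le Ct^{-\frac12-\frac d{2p}},\qquad\|t\dot\rho\|_{L^p(0,T;H^{1,p})}\le CT^{1/p}.\tag{3.4}$$
Using the second bound and $[v]_T\le CT^{1/p}$ on the intervals $[T/2,T]$ gives
$$\sup_t\|\rho_t\|_{1,p}\le C.\tag{3.5}$$
Thus the construction can be restarted. It gives a unique solution on a maximal interval $[0,T^*)$.

(c) *The solution is regular.* It suffices to work on the interval in (a). Mass is conserved. Let $w:=\rho e^\xi$, so that $j(\rho)=e^{-\xi}\nabla w$. By (3.4), $\|\dot\xi_t\|_\infty$ is integrable in time. Put
$$m_t:=(\inf w_0)\exp\Big[-\int_0^t\|\dot\xi_s\|_\infty ds\Big],\qquad z:=(m-w)^+.$$
Testing the equation with $z$ gives $\frac d{dt}\int e^{-\xi}z^2\le\|\dot\xi\|_\infty\int e^{-\xi}z^2$. So $z=0$, and $\rho$ has a positive lower bound.

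For a.e. $t$, the function $w=w_t$ is a weak solution of
$$\Delta w=\nabla\xi_t\cdot\nabla w+e^{\xi_t}\dot\rho_t,\qquad\nabla_{\mathbf n}w|_{\partial D}=0.$$
By (3.5), $\|w\|_{1,p}$ and $\|\nabla\xi_t\cdot\nabla w\|_{p/2}$ are bounded. Since $w=P_tw-\int_0^tP_s\Delta w\,ds$, (F1) and (3.4) yield
$$\|\nabla w_t\|_\infty\le C\big(t^{-\frac d{2p}}+t^{\frac12-\frac dp}+t^{\frac12}\|\dot\rho_t\|_\infty\big)\le Ct^{-\frac d{2p}}.$$
As $\phi=\log w$, this and (3.4) prove assertion (1).

(d) *The DDRSDE.* Let $X$ be given by (F3) with $b=-\nabla\xi$ and initial density $\rho_0$. Take $\zeta\in C^2(\bar D)$ with $\nabla_{\mathbf n}\zeta|_{\partial D}=0$. By [19, Chapter IV, §9], the backward Neumann problem
$$(\partial_s+\Delta+b_s\cdot\nabla)g_s=0,\qquad g_t=\zeta,$$
has a solution with $\partial_sg,\nabla^2g\in L^p(Q_t)$.

Smooth approximation and Krylov's estimate justify Itô's formula, so $g_s(X_s)$ is a martingale. Also $\langle\eta_s,g_s\rangle$ is constant in $s$ for any weak solution $\eta$ of the linear no-flux problem $\partial_s\eta={\rm div}(\nabla\eta-b\eta)$ in the class $\mathbb X$. Hence, for $s\le t$ and a bounded $\mathscr F_s$-measurable $\chi$,
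$$\eta_s(x)dx=\mathbb E[\chi;X_s\in dx]\quad\Longrightarrow\quad\eta_t(x)dx=\mathbb E[\chi;X_t\in dx].\tag{3.6}$$
Taking $\eta=\rho$, $\chi=1$ and $s=0$ shows that $X$ solves (1.2).

Conversely, let a solution of (1.2) have densities in $\mathbb X_T$. By Itô's formula for the above functions $\zeta$, which are dense in $H^{1,2}(D)$, these densities form a weak solution of (1.3). They equal $\rho$ by (1), and uniqueness follows from (F3).

(e) *Continuation.* Suppose that $T^*<\infty$ and that $\rho$ is bounded. By (F2) and (3.2), $[v]_T\le C+\frac12[v]_T$ uniformly in $T<T^*$. So $\rho\in L^p(0,T^*;H^{1,p})$, which implies
$$\liminf_{t\uparrow T^*}(T^*-t)\|\rho_t\|_{1,p}^p=0.$$
Thus for some $t$, (3.3) holds with initial value $\rho_t$ and time length $2(T^*-t)$. This contradicts maximality.

(f) *Bounded potentials.* Let $V$ be Lipschitz and $W_0$ bounded, and suppose $T^*<\infty$. We may take $W_0$ with compact support. The free energy $\int\rho(\log\rho+V+\frac12W\rho)$ has derivative $-\int\rho|u|^2$, so that
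$$\sup_{t<T^*}\int\rho_t\log\rho_t+\int_0^{T^*}\int\rho|u|^2<\infty.\tag{3.7}$$

Write $W_0=W_1+W_2$ with $W_1$ a mollification of $W_0$. The measure $\varsigma:=\nabla(1_D\rho)$ has total variation at most $C(1+\|\nabla\rho\|_1)$, and
$$|\nabla(W\rho)|\le\|\nabla W_1\|_\infty+|W_2|*|\varsigma|.$$
For a fine mollification, $\|W_2\|_{2p}$ is small. So is $\sup_{y,t}\int|W_2(x-y)|\rho_t(x)dx$, because $|W_2|\le2\|W_0\|_\infty$ and the $\rho_t$ are uniformly integrable by (3.7). Therefore,
$$\|\rho\nabla\xi\|_1+\|\nabla\xi\|_{2p}\le\epsilon\|\nabla\rho\|_1+C_\epsilon,\qquad\|\nabla\xi\|_\infty\le C(1+\|\nabla\rho\|_1).\tag{3.8}$$

Since $\nabla\rho=\rho u-\rho\nabla\xi$, we get $\|\nabla\rho\|_1\le2(\int\rho|u|^2)^{1/2}+C$. Hence $\|\nabla\xi\|_\infty\in L^2(0,T^*)$. The inequality
$$\frac d{dt}\int\rho^{2p}\le p^2\|\nabla\xi\|_\infty^2\int\rho^{2p}$$
now bounds $\|\rho_t\|_{2p}$. By (3.8), $\|\rho\nabla\xi\|_p\le\epsilon\|\nabla\rho\|_p+C_\epsilon$ for every $\epsilon>0$. So (F2) bounds $[v]_T$ uniformly in $T<T^*$. Then $\rho$ is bounded, contradicting (e). ∎

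## 4 Propagation of chaos on path space and sharpness

### 4.1 Convergence of trajectories

**Theorem 4.1 (Propagation of chaos).** *Assume (A), (W1) and (W2). Let $\rho_0$ and $T^*$ be as in Theorem 3.1, let $X$ solve (1.2), and let $f_0=\rho_0^{\otimes N}$. Then for any $k\ge1$ and $T<T^*$, the law of $(X^1,\dots,X^k)$ on $C([0,T];\bar D)^k$ converges weakly to $\mathscr L_X^{\otimes k}$ as $N\to\infty$.*

*Proof.* (a) *Tightness.* Let $\pi:=G/\int G$. By the Lyons–Zheng decomposition [12, Theorem 5.7.1], under the stationary law,
$$X^i_t-X^i_0=\tfrac12M^i_t-\tfrac12(\hat M^i_T-\hat M^i_{T-t}),$$
where each of $M/\sqrt2$ and $\hat M/\sqrt2$ is a standard Brownian motion in $\mathbb R^{dN}$. Let $|\cdot|_{1/4}$ be the $\frac14$-Hölder seminorm on $[0,T]$. By the Cauchy–Schwarz inequality,
$$\mathbb E_\pi\exp\Big[\sum_i|X^i|_{1/4}\Big]\le C^N.$$
The entropy of our path law relative to the stationary one equals ${\rm Ent}(\rho_0^{\otimes N}|\pi)$, which is at most $CN$ by (1.6). The entropy inequality and symmetry give $\mathbb E|X^1|_{1/4}\le C$. This implies tightness.

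(b) *Finite-dimensional distributions.* We color the particles, as in [20]. Take $0\le t_1\le\dots\le t_m\le T$ and Lipschitz functions $\chi_1,\dots,\chi_m:\bar D\to(0,1)$. At time $t_l$, independently for each $i$, give particle $i$ an $l$-th mark. It equals $1$ with probability $\chi_l(X^i_{t_l})$, and $0$ otherwise.

After $l$ markings, a particle lives in $D\times\{0,1\}^l$. Identify this set with a union of $2^l$ well separated translates of $D$, and let $V$ and $W$ ignore the marks. Conditions (A) and (W2) persist. So does (W1), with a finite sum of translates of $\bar W$. Between markings, the marked system is the particle system on this new set.

Define a marked density $\hat\rho$ by multiplying by $\chi_l$ and $1-\chi_l$ at time $t_l$, and applying Theorem 3.1 between markings. By uniqueness, its components add up to $\rho$. So they are bounded, and $\hat\rho$ exists up to time $T$. By (3.6), $\hat\rho$ is the law of $X$ marked by the same rule.

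A marking changes neither $\mathcal H$ nor $\mathcal U$. Applying Theorem 2.1 on successive intervals, we find that $\mathcal H\to0$ after the last marking. For any subsets $I_1,\dots,I_k$ of $\{1,\dots,m\}$, consider the event that particle $i$ has $l$-th mark $1$ for all $i\le k$ and $l\in I_i$. Convergence of its probability means
$$\lim_{N\to\infty}\mathbb E\prod_{i\le k}\prod_{l\in I_i}\chi_l(X^i_{t_l})=\prod_{i\le k}\mathbb E\prod_{l\in I_i}\chi_l(X_{t_l}).$$
These limits determine the finite-dimensional distributions. ∎

### 4.2 Failure beyond condition (W1)

Let $D$ be the unit ball, and let $W(x,y)=W_0(x-y)$ with
$$W_0(z):=\log^2\big||z|-1\big|\ \text{ for }|z|\le2,\ |z|\ne1,\qquad W_0(z):=0\ \text{ otherwise}.$$
Then $W_0\ge0$, so (W2) holds. Moreover, $W_0\in L^q$ for all $q<\infty$, and $\|W_0(\cdot+y)-W_0\|_1\le C|y|\log^2|y|$ for small $y$. Thus $W_0$ has integrable fractional derivatives of every order below one. The form $\mathscr E$ is closable, since $G$ is locally bounded below outside a closed null set.

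**Theorem 4.2 (Sharpness).** *Let $\rho_0=1/|D|$. There exists $V$ such that (A) holds, but for $f_0=\rho_0^{\otimes N}$ and every small $t>0$, the marginal $f^{(2)}_t$ does not converge weakly to $\rho_t^{\otimes2}$.*

*Proof.* Let $k(x,y):=1_{\{|x-y|<1\}}$ and $V:=k\rho_0-W\rho_0$. By Remark 3.1, $k$ and $W$ are compact on $H^{1,p}$, and (A) holds.

For fixed $N$ we have $G\le C_N\big||x_1-x_2|-1\big|^2$. Interpolating $k(x_1,x_2)$ linearly in a layer of width $\epsilon$ around $\{|x_1-x_2|=1\}$ gives Lipschitz functions with energy $O(\epsilon)$. Hence $k(x_1,x_2)$ belongs to $\mathscr D(\mathscr E)$ with zero energy, and is invariant under $P^N_t$. Therefore,
$$\int k\,f_t^{(2)}=\langle\rho_0,k\rho_0\rangle,\qquad t\ge0,\ N\ge2.\tag{4.1}$$

On the other hand, by (3.4) and (3.5), $\rho_t\to\rho_0$ uniformly and weakly in $H^{1,p}$ as $t\to0$. So $k\rho_t\to k\rho_0$ strongly in $H^{1,p}$, and $j(\rho_t)\to\rho_0\nabla(k\rho_0)$ weakly in $L^p$. It follows that
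$$\frac{\langle\rho_t,k\rho_t\rangle-\langle\rho_0,k\rho_0\rangle}t=-\frac1t\int_0^t\int_Dj(\rho_s)\cdot\nabla k(\rho_t+\rho_0)\,dx\,ds\longrightarrow-2\int_D\rho_0|\nabla(k\rho_0)|^2.$$
The limit is negative, because $k\rho_0(x)=|B(x,1)\cap D|/|D|$ is not constant. Since $k$ is continuous $\rho_t^{\otimes2}$-a.e., weak convergence at a small time $t>0$ would contradict (4.1). ∎
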